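\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rt}{\mathcal{R}_\theta}

\title[Directional discrepancy in all dimensions]{Sharp bounds for the directional discrepancy with respect to small rotations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11K38; Secondary 42B10}
\keywords{discrepancy, restricted rotations, unique continuation, partial coloring}

\begin{document}

\begin{abstract}
We find the exponent of the optimal discrepancy of $N$ points in $[0,1]^d$ with respect to boxes rotated by at most a small fixed angle $\theta$. For $d=2,3,4,5$ it equals $\frac15,\frac3{11},\frac{29}{93},\frac{65}{193}$. For $d\ge6$ the boundary of the cube dominates, and the discrepancy has exact order $(N\log N)^{\frac{d-1}{2d+2}}$. In the plane we also determine the dependence on $\theta\in(0,\frac\pi4)$ up to logarithmic factors.
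\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and $Q=[0,1]^d$. Denote by $\Omega_\theta$ the set of rotations $u\in SO(d)$ which turn no vector by an angle larger than $\theta$, and put
\[
\Rt=\{uB:\ u\in\Omega_\theta,\ B\subset\R^d\text{ a closed axis-parallel box}\}.
\]
The \emph{directional discrepancy} of an $N$-point set $P\subset Q$ and its optimal value are
\[
D(P,\Rt)=\sup_{R\in\Rt}\big||P\cap R|-N\operatorname{vol}(R\cap Q)\big|,\qquad D(N,\Rt)=\inf_{|P|=N}D(P,\Rt).
\]
In the plane $\Omega_\theta$ is the interval of rotations $[-\theta,\theta]$. Three situations have been considered.
\begin{itemize}
\item \textbf{No rotations.} For $\theta=0$ the discrepancy is bounded by a power of $\log N$, and it has order $\log N$ when $d=2$; see \cite{Mat}.
\item \textbf{All rotations.} Beck \cite{Beck,BC} placed the discrepancy between constant multiples of $N^{\frac12-\frac1{2d}}$ and $N^{\frac12-\frac1{2d}}\sqrt{\log N}$. Smirnov \cite{Smi} recently removed the logarithm for $d=2$.
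\item \textbf{An interval of rotations.} For $d=2$ and fixed $0<\theta<\frac\pi4$, Bilyk and Mastrianni \cite{BM} proved that $D(N,\Rt)\gtrsim N^{1/5}$, by a method of Brandolini and Travaglini \cite{BT}, and asked whether the true order is $N^{1/4}$. Beretti \cite{Ber} showed that $N^{1/5}$ is sharp for the $L^2$ discrepancy. Bramati, Brandolini and Monguzzi \cite{BBM} obtained sharp $L^2$ bounds of this type in $\R^d$ for bodies whose Fourier transform has two rates of decay. Their hypotheses do not cover boxes when $d\ge3$.
\end{itemize}

We solve the extremal problem for small rotations in every dimension, up to a factor $\sqrt{\log N}$ when $d\le5$ and up to a constant when $d\ge6$. Set
\[
c_d=\prod_{j=1}^d\Big(1-\frac1{2j}\Big)=4^{-d}\binom{2d}{d},\qquad \beta_d=\frac{1-2c_d}{2-2c_d},
\]
so that $\beta_2=\frac15$, $\beta_3=\frac3{11}$, $\beta_4=\frac{29}{93}$, $\beta_5=\frac{65}{193}$.

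\begin{theorem}\label{t:main}
For each $d\ge2$ there is $\theta_d>0$, with $\theta_2=\frac\pi4$, such that for $0<\theta<\theta_d$ and $N\ge2$,
\begin{align}
N^{\beta_d}\lesssim D(N,\Rt)&\lesssim N^{\beta_d}\sqrt{\log N}&&\text{if }2\le d\le5,\label{e:low}\\
D(N,\Rt)&\approx(N\log N)^{\frac{d-1}{2d+2}}&&\text{if }d\ge6.\label{e:high}
\end{align}
The lower bounds hold for every $\theta>0$.
\end{theorem}

The change in dimension six is caused by the boundary of the cube. It disappears for the class $\Rt^\circ$ of those boxes of $\Rt$ which are contained in $Q$.

\begin{theorem}\label{t:inner}
For all $d\ge2$, $0<\theta<\theta_d$ and $N\ge2$,
\[
N^{\beta_d}\lesssim D(N,\Rt^\circ)\lesssim N^{\beta_d}\sqrt{\log N}.
\]
\end{theorem}

The inequality $\beta_d<\frac{d-1}{2d+2}$ is equivalent to $(d+3)c_d>2$, and this holds exactly when $d\ge6$. So the two usual conventions for rotated boxes give different exponents in these dimensions.

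In the plane we can let $\theta$ vary with $N$ over its whole range.

\begin{theorem}\label{t:plane}
Let $d=2$, $0<\theta<\frac\pi4$, $N\ge2$, and $\Delta=\min\{N^{1/4},\,1+(N\tan2\theta)^{1/5}\}$. Then, with absolute constants $c,C>0$,
\[
c\,\Delta\le D(N,\Rt)\le C\Delta\log^2N .
\]
\end{theorem}

\begin{remark}
This improves the lower bound $\theta N^{1/5}$ of \cite[Corollary 1.2]{BM} to $(\theta N)^{1/5}$. It also corrects the uniformity claim in \cite[Theorem 1.1]{BM} (we refer to the arXiv version), namely that $D(N,\Rt)\ge cN^{1/5}$ for $N\ge\gamma\theta^{-5}$ with constants independent of $\theta$. For $N\approx\theta^{-5}$ the discrepancy is in fact $N^{4/25+o(1)}$. In the notation of that paper, the sector estimate is applied to all frequencies $|m|\ge Y$ of the rotated rectangles, while these are confined to the sector only for $|m|\gtrsim Y/\theta$. The result for fixed $\theta$ is unaffected.
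\end{remark}

In \S\ref{s:lower} we prove two lower bounds, one from the interior of the cube and one from its boundary. In \S\ref{s:upper} we construct the matching point sets and complete the proofs of Theorems \ref{t:main} and \ref{t:inner}. Theorem \ref{t:plane} is proved in \S\ref{s:plane}.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ if also $B\lesssim A$. Constants may depend on $d$ and $\theta$, except in Lemma \ref{l:basic} and in \S\ref{s:plane}, where they do not depend on $\theta$. All the discrepancies above lie between $1$ and $N$, so we may assume that $N$ is large.

\section{Fourier analytic lower bounds}\label{s:lower}

Fix $P$ and let $\mu=\sum_{x\in P}\delta_x-N\one_Q\,dx$. By monotonicity we may assume $\theta<\frac\pi4$. We use the convention $\widehat\mu(\xi)=\int e^{-2\pi i\xi\cdot x}d\mu(x)$.

Given numbers $n_1,n_2,\dots$, we always write $p_k=n_1\cdots n_k$ and $p_0=1$. The \emph{balanced scales} are defined recursively by
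\begin{equation}\label{e:scales}
n_k^{2(d-k+1)}p_{k-1}=E^2\quad(1\le k\le d),\qquad E=N^{1-\beta_d}.
\end{equation}
Then $n_1=E^{1/d}$ and $n_{k+1}^{2(d-k)}=n_k^{2(d-k)+1}$, so the scales increase. Moreover $E^2/p_k=(E^2/p_{k-1})^{1-\frac1{2(d-k+1)}}$. This and the case $k=d$ of \eqref{e:scales} give
\begin{equation}\label{e:prod}
p_d=E^{2-2c_d}=N,\qquad p_{d-1}=N^2/E^2=N^{2\beta_d}.
\end{equation}

\subsection{The interior of the cube}
As in \cite{BT,BM,BBM}, we average an inequality of Cassels--Montgomery type \cite{Mon} over rotated boxes in frequency space. Here $d$ scales are needed, one for each dimension of proper faces. Put $W_u(\xi)=\prod_{i=1}^d(1+|\xi\cdot ue_i|)^{-2}$.

\begin{lemma}\label{l:basic}
There is $C_0=C_0(d)\ge1$ with the following property. Let $B=\prod[-b_i,b_i]$ with $b_1\cdots b_d\ge C_0N$. Let $\Phi$ be an average of functions $\one_{uB}$, $u\in SO(d)$, and let $W$ be an average of functions $W_u$, $u\in\Omega_\theta$. Then
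\[
N^2\lesssim D(P,\Rt^\circ)^2\,\sup_\xi\frac{\Phi(\xi)}{W(\xi)}.
\]
\end{lemma}

\begin{proof}
Write $D=D(P,\Rt^\circ)$. Since $\Phi(0)=W(0)=1$, we may assume $D\le cN$ with $c$ small. Take a smooth function $0\le\chi\le1$, equal to $1$ near the center of $Q$ and supported in the concentric ball of radius $1/(2\sqrt d)$. Put $\sigma=\chi\mu$. Every cube circumscribed about this ball lies in $Q$. In the coordinates given by the basis $(ue_i)$, $u\in\Omega_\theta$, we have $\chi(x)=\int_{y\le x}\partial_1\cdots\partial_d\chi(y)\,dy$. Hence $|\sigma(R)|\lesssim D$ for all $R\in\Rt$, and so $\|\sigma*\one_R\|_2\lesssim D(1+\operatorname{diam}R)^{d/2}$.

Now average $\one_R$ over $R=u\prod[0,r_i]$ with the weight $e^{-\sum r_i}dr$. The Fourier transform of this average has squared modulus $\prod(1+4\pi^2|\xi\cdot ue_i|^2)^{-1}\approx W_u(\xi)$. By Plancherel's theorem $\int|\widehat\sigma|^2W_u\lesssim D^2$, and therefore $\int|\widehat\sigma|^2W\lesssim D^2$.

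Next let $f\ge0$ be the Fej\'er kernel with $\widehat f(\xi)=\prod(1-|\xi\cdot ue_i|/b_i)_+$. It satisfies $\int f=1$ and $f(0)=b_1\cdots b_d$. Discarding nonnegative terms, we get
\[
\int_{uB}|\widehat\sigma|^2\ge\iint f(x-y)\,d\sigma(x)d\sigma(y)\ge C_0N\sum_{x\in P}\chi(x)^2-2N^2.
\]
The sum is $\gtrsim N$ because $D\le cN$. So $\int|\widehat\sigma|^2\Phi\ge N^2$ if $C_0$ is large, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:interior}
For all $d\ge2$ and $\theta>0$ we have $D(N,\Rt)\ge D(N,\Rt^\circ)\gtrsim N^{\beta_d}$.
\end{proposition}

\begin{proof}
Let $B=C_0\prod[-n_i,n_i]$ with the balanced scales. Define $\Phi$ and $W$ by averaging with respect to Haar measure on $\Omega_{\theta/4}$ and on $\Omega_\theta$, respectively. For a unit vector $\omega$, the random vector $u^{-1}\omega$ has a bounded density on the sphere in both cases. In the second case the density is also $\gtrsim1$ at each $\omega'$ within angle $3\theta/4$ of $\omega$. Indeed, some $u_0\in\Omega_{3\theta/4}$ takes $\omega'$ to $\omega$, and $u_0h\in\Omega_\theta$ for every $h\in\Omega_{\theta/4}$ which fixes $\omega'$.

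Suppose $\Phi(\xi)>0$, and let $A$ be a large constant. Let $j\le d-1$ be the largest index with $|\xi|>An_j$, and $j=0$ if there is none. Then $|\xi|\lesssim n_{j+1}$. The condition $\xi\in uB$ forces $|\xi\cdot ue_i|\le C_0n_i$ for $i\le j$. It follows that
\[
\Phi(\xi)\lesssim p_j(1+|\xi|)^{-j},
\]
and that $\xi$ is within angle $\theta/2$ of $\operatorname{span}(e_{j+1},\dots,e_d)$. By the latter fact, the rotations $u\in\Omega_\theta$ with $|\xi\cdot ue_i|\le1$ for all $i\le j$ have measure $\gtrsim(1+|\xi|)^{-j}$. Thus $W(\xi)\gtrsim(1+|\xi|)^{-j-2(d-j)}$, and
\[
\Phi(\xi)/W(\xi)\lesssim p_j\,n_{j+1}^{2(d-j)}=E^2 .
\]
Lemma \ref{l:basic} gives $D(P,\Rt^\circ)\gtrsim N/E=N^{\beta_d}$.
\end{proof}

\subsection{The boundary of the cube}
Write $x=(y,t)\in\R^{d-1}\times\R$. Small discrepancy makes $\widehat\mu$ small in a cone about the vertical axis, and $\mu$ vanishes for $t<0$. As in Holmgren's uniqueness theorem, these two facts force the low frequencies of $\mu$ to be small in a thin layer above $t=0$. In that layer the atoms of $\mu$ must then be accounted for by frequencies inside the cone. Only half-spaces are needed for this argument.

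\begin{proposition}\label{p:boundary}
Let $d\ge2$ and $0<\kappa\le1$. Put $H_a(s)=\mu(\{t+a\cdot y\le s\})$ and $D=\sup_{|a|\le\kappa}\|H_a\|_\infty$. Then for large $N$,
\[
D\ge c(d,\kappa)\,(N\log N)^{\frac{d-1}{2d+2}}.
\]
\end{proposition}

For $\kappa=\tan\theta$, each of these half-spaces meets $Q$ in the same set as a large box of $\Rt$. So $D\le D(P,\Rt)$, and the lower bound in \eqref{e:high} follows.

\begin{proof}
Let $\varepsilon$ be a small absolute constant, and let $A$ be a large constant chosen after it. Set
\[
n=A(N\log N)^{\frac1{d+1}},\qquad\lambda_0=\frac{2\sqrt d\,n}{\kappa},\qquad m=\lfloor\varepsilon\log n\rfloor,\qquad\delta=\frac{\varepsilon m}{\lambda_0}.
\]
For large $N$ we have $N\delta\approx A^{-d-1}n^d$, with constants independent of $A$. The letter $\lambda$ will denote numbers $2^i\lambda_0$, $i\ge0$, and $\Lambda$ is the one in $[n/\delta,2n/\delta)$. We must prove $D\gtrsim n^{(d-1)/2}$, so we may assume $D\le n^{(d-1)/2}$. Then $D=o(N/n)$, and every horizontal slab of thickness $h\ge1/\lambda_0$ contains at most $2Nh$ points of $P$.

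Fix an even Schwartz function $\psi$ on $\R$ with $\widehat\psi=1$ on $[-1,1]$ and $\operatorname{supp}\widehat\psi\subset[-2,2]$. Define
\[
K_\lambda(y,t)=\lambda\psi(\lambda t)\prod_{i<d}n\psi(ny_i),\qquad F_\lambda=K_\lambda*\mu .
\]
Let $S^+$, $S^-$ and $S$ be the products of $[0,1]^{d-1}$ with $[0,\delta]$, $[-2\delta,-\delta]$ and $[-2\delta,\delta]$.

\smallskip
\emph{Step 1: frequencies in the cone.} We claim that
\begin{equation}\label{e:cone}
\|F_\lambda-F_{\lambda_0}\|_{L^1(S)}\lesssim(\delta n^d\lambda)^{1/2}D\qquad(\lambda\le\Lambda).
\end{equation}
By Cauchy--Schwarz and summation, it suffices to prove $\|F_{2\lambda}-F_\lambda\|_{L^2(S)}^2\lesssim n^d\lambda D^2$.

The multiplier $\Psi=\widehat K_{2\lambda}-\widehat K_\lambda$ is supported at points $(\tau a,\tau)$ with $\lambda\le|\tau|\le4\lambda$ and $|a|\le\alpha:=2\sqrt d\,n/\lambda\le\kappa$. The function $H_a$ has compact support, and $\widehat\mu(\tau a,\tau)=2\pi i\tau\widehat H_a(\tau)$. Fourier inversion in the variables $(a,\tau)$ gives $F_{2\lambda}-F_\lambda=\mathcal TH$, where
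\[
\mathcal Th(y,t)=\int_{|a|\le\alpha}(k_a*h_a)(t+a\cdot y)\,da,\qquad\widehat k_a(\tau)=2\pi i\tau|\tau|^{d-1}\Psi(\tau a,\tau).
\]
By Plancherel's theorem in the same variables,
\[
\|\mathcal Th\|_2^2=\iint|2\pi\tau\Psi(\tau a,\tau)\widehat h_a(\tau)|^2|\tau|^{d-1}d\tau\,da\lesssim\lambda^{d+1}\int_{|a|\le\alpha}\|h_a\|_2^2\,da .
\]
For $h_a=H_a\one_{[-4d\alpha,4d\alpha]}$ this is $\lesssim\lambda^{d+1}\alpha^dD^2\approx n^d\lambda D^2$.

It remains to treat $H-h$. On $S$ we have $|t+a\cdot y|\le2d\alpha$, because $\lambda\le\Lambda$. The functions $\tau\mapsto\lambda^{-d}\widehat k_a(\lambda\tau)$ form a bounded set in $C_c^\infty$, so $|k_a(s)|\lesssim_J\lambda^{d+1}(1+\lambda|s|)^{-J-1}$ for every $J$. As $\lambda\alpha\approx n$ and $\lambda\lesssim n^2$, we get $|\mathcal T(H-h)|\lesssim\alpha^{d-1}\lambda^dn^{-J}D\lesssim D$ on $S$ with $J=d+1$. This proves \eqref{e:cone}.

\smallskip
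\emph{Step 2: $F_\Lambda$ resolves the points.} Choose $L=L(d)$ so that the integral of $|K_\Lambda|$ outside
\[
B_0=[-L/n,L/n]^{d-1}\times[-L/\Lambda,L/\Lambda]
\]
is at most $\frac1{40}$. There are at most $4N\delta$ points of $P$ with $t\le2\delta$. Let $U$ be the union of the translates of $B_0$ by these points. Then $\operatorname{vol}U\le4N\delta(2L)^d\delta n^{-d}\le\delta/10$ if $A$ is large, and these points contribute at most $N\delta/10$ to $\|F_\Lambda\|_{L^1(S^+\setminus U)}$. The other points contribute $\lesssim N(\Lambda\delta)^{-2}=o(N\delta)$. Finally, $\|K_\Lambda*\one_Q-1\|_{L^1(S^+)}\lesssim\delta/n+1/\Lambda=o(\delta)$. Therefore
\begin{equation}\label{e:atoms}
\|F_\Lambda\|_{L^1(S^+)}\ge N\delta/2 .
\end{equation}

\smallskip
\emph{Step 3: unique continuation.} Put $F=F_{\lambda_0}$ and take $\lambda\approx n^{3/2}$. Since $\mu$ is supported in $t\ge0$, we have $\|F_\lambda\|_{L^1(S^-)}\lesssim N(\lambda\delta)^{-4}\lesssim Nn^{-2}$. For this $\lambda$ the right side of \eqref{e:cone} is $\lesssim n^{d-1/4}\sqrt{\log n}$. Hence
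\begin{equation}\label{e:outside}
\|F\|_{L^1(S^-)}\lesssim N\delta\,n^{-1/5}.
\end{equation}
The bound on the number of points in slabs gives $\sup_t\|F(\cdot,t)\|_{L^1(\R^{d-1})}\lesssim N$. Convolution in $t$ with $2\lambda_0\psi(2\lambda_0t)$ leaves $F$ unchanged, so
\[
\sup_t\|\partial_t^mF(\cdot,t)\|_{L^1(\R^{d-1})}\lesssim N(2\lambda_0\|\psi'\|_1)^m .
\]
Let $T(y,\cdot)$ be the Taylor polynomial of $F(y,\cdot)$ at $0$ of degree $m-1$. Since $\lambda_0\delta=\varepsilon m$ and $m!\ge(m/e)^m$,
\[
\|F-T\|_{L^1(S)}\lesssim N\delta\,(C_1\varepsilon)^m
\]
with $C_1$ absolute. Every polynomial $q$ of degree less than $m$ satisfies $\int_0^\delta|q|\le C_2^m\int_{-2\delta}^{-\delta}|q|$ with an absolute $C_2\ge1$, as one sees by expanding $q$ in the Legendre polynomials of $[-2\delta,-\delta]$. Applying this to $T(y,\cdot)$ and using \eqref{e:outside}, we find
\[
\|F\|_{L^1(S^+)}\lesssim N\delta\,C_2^m\big(n^{-1/5}+(C_1\varepsilon)^m\big)=o(N\delta),
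\]
provided that $C_1C_2\varepsilon\le\frac12$ and $\varepsilon\log C_2\le\frac1{10}$.

Together with \eqref{e:atoms} and \eqref{e:cone}, this yields
\[
n^d\approx N\delta\lesssim\|F_\Lambda-F\|_{L^1(S^+)}\lesssim(\delta n^d\Lambda)^{1/2}D\approx n^{\frac{d+1}2}D.\qedhere
\]
\end{proof}

\section{Point sets for small rotations}\label{s:upper}

We replace Lebesgue measure by a measure on parallel hyperplanes, each hyperplane by flats of one dimension less, and so on. At a suitable stage we round the measure to a point set. The unequal spacings are suggested by the anisotropic lattices of \cite{BT,Ber,BBM}. To control the supremum we shift the flats independently, in the spirit of Beck's random constructions \cite{BC}. Near $\partial Q$ the spacings have to be refined.

We begin with a standard reduction. By rounding rotations and coordinates, one obtains a family $\mathcal F\subset\Rt\cup\{\emptyset\}$ of $N^{O(1)}$ boxes, with $Q\in\mathcal F$, such that on $Q'=[-1,2]^d$ each $R\in\Rt$ lies between two members of $\mathcal F$ whose difference has volume at most $1/N$. We say that a measure or a finite set \emph{approximates} a measure with error $e$ if the two differ by at most $e$ on each member of $\mathcal F$.

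If a finite set $T\subset Q$ approximates $N\one_Q\,dx$ with error $e$, then $||T|-N|\le e$, and adding or deleting points gives $D(N,\Rt)\le2e+1$. Repeated points are harmless, since they can be separated by a small perturbation.

\subsection{Slicing along a transversal flag}
Let $f_1,\dots,f_d$ be obtained by Gram--Schmidt orthonormalization of the vectors $(1^{i-1},2^{i-1},\dots,d^{i-1})$, $1\le i\le d$, and let $z_i=x\cdot f_i$. For $u=I$, all the minors
\[
\det(f_i\cdot ue_j)_{i\le k,\,j\in J},\qquad|J|=k,\quad1\le k\le d,
\]
are nonzero multiples of Vandermonde determinants. Choose $\theta_d$ so that they do not vanish on $\Omega_\theta$ for $\theta<\theta_d$. When $d=2$ we can take $\theta_2=\frac\pi4$. By compactness there is $C_*\ge1$ with the following property.
\begin{itemize}
\item[(T)] For $u\in\Omega_\theta$, the map $(z_1,\dots,z_k)$ is invertible on the span of any $k$ of the vectors $ue_j$, and its inverse has norm at most $C_*$.
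\end{itemize}

Let $K=\lceil2d\log N\rceil$ and $1\le M\le N^2$. An \emph{$M$-weight} is a smooth function $w\ge0$, supported in $Q'$, whose derivatives of order $j$ along unit vectors are bounded by $M^j$ for $0\le j\le dK$.

\begin{lemma}\label{l:osc}
Let $L$ be a flat obtained by fixing $z_1,\dots,z_{k-1}$, let $R\in\Rt$, and let $w$ be an $M$-weight. Then
\[
\Big|\int_{R\cap L}w\,e^{-2\pi i\lambda z_k}\,d\!\operatorname{vol}_L\Big|\lesssim|\lambda|^{-(d-k+1)}\qquad\text{for }|\lambda|\ge C_*M .
\]
\end{lemma}

\begin{proof}
Let $G$ be a face of $R\cap L$ of positive dimension, possibly the whole polytope. Its tangent space is the intersection of those of $L$ and of a face $G'$ of $R$. By (T) we must have $\dim G'\ge k$. By (T) again, $G$ has a tangent vector $v$ with $\partial_vz_k=1$ and $|v|\le C_*$.

Write $\phi=e^{-2\pi i\lambda z_k}$. We prove by induction on $r=\dim G$ that $|\int_Gg\phi|\lesssim|\lambda|^{-r}$ whenever $g$ is supported in $Q'$ and its derivatives of each order $j\le rK$ are bounded by $M^j$. This is trivial for $r=0$. For $r\ge1$ put $h=-\sum_{j=0}^{K-1}(2\pi i\lambda)^{-j-1}\partial_v^jg$. Then
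\[
g\phi=\partial_v(h\phi)+(2\pi i\lambda)^{-K}(\partial_v^Kg)\phi .
\]
The last term is at most $e^{-K}(C_*M/|\lambda|)^d\lesssim|\lambda|^{-d}$ in modulus. By the divergence theorem, the integral of the first term is a combination, with bounded coefficients, of the integrals of $h\phi$ over the at most $2d$ facets of $G$. Summing a geometric series shows that $\lambda h$ satisfies the induction hypothesis for $r-1$.
\end{proof}

\begin{proposition}\label{p:slice}
Let $w$ be an $M$-weight, $1\le k\le d-1$, and $n_1,\dots,n_k\ge C_*M$. There is a non-atomic positive measure on $\operatorname{supp}w$, carried by $O(p_k)$ flats of dimension $d-k$, which approximates $Nw\,dx$ with error
\begin{equation}\label{e:slice}
\lesssim N\sqrt{\log N}\,\Big(\min_{i\le k}n_i^{2(d-i+1)}p_{i-1}\Big)^{-1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Start with $\nu_0=Nw\,dx$. Suppose that $\nu_{i-1}=\frac N{p_{i-1}}\sum_Lw\operatorname{vol}_L$, where $L$ runs over $O(p_{i-1})$ flats obtained by fixing $z_1,\dots,z_{i-1}$. Choose independent uniform $s_L\in[0,1)$. Define $\nu_i$ by the same formula with $p_i$ in place of $p_{i-1}$, using those flats $L\cap\{n_iz_i=s_L+j\}$, $j\in\mathbb Z$, which meet $Q'$.

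Fix $R$, and let $g_L(t)$ be the integral of $w$ over $R\cap L\cap\{z_i=t\}$. Then
\[
(\nu_i-\nu_{i-1})(R)=\frac N{p_{i-1}}\sum_LX_L,\qquad X_L=\frac1{n_i}\sum_jg_L\Big(\frac{s_L+j}{n_i}\Big)-\int g_L .
\]
As a function of $s_L$, the variable $X_L$ has mean zero and Fourier coefficients $\widehat g_L(\ell n_i)$, $\ell\ne0$. Since $d-i+1\ge2$, Lemma \ref{l:osc} gives $|X_L|\lesssim n_i^{-(d-i+1)}$ almost surely. By Hoeffding's inequality and a union bound, some choice of shifts makes $|\sum_LX_L|\lesssim n_i^{-(d-i+1)}\sqrt{p_{i-1}\log N}$ for all $R\in\mathcal F$. Take $\nu_k$.
\end{proof}

Our weights are cutoffs of Ehrenpreis type, cf.\ \cite[\S1.4]{Hor}. For $1/N\le\delta<\frac14$, let $\chi_\delta$ be the convolution of the indicator of $[\frac32\delta,1-\frac32\delta]^d$ with $dK$ copies of a fixed smooth probability density, rescaled to a ball of radius $\delta/(2dK)$. Then $\chi_\delta=1$ on $[2\delta,1-2\delta]^d$ and $\chi_\delta=0$ outside $[\delta,1-\delta]^d$. Thus, for small $\delta$, the functions $\one_Q-\chi_\delta$ and $\chi_\delta-\chi_{2\delta}$ are nonnegative and have integral $O(\delta)$.

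Placing each derivative on a different factor shows that $\chi_\delta$ and $\chi_\delta-\chi_{2\delta}$ are $M$-weights with $M\approx\delta^{-1}\log N$. So there is a constant $A_0$ such that Proposition \ref{p:slice} applies to both whenever
\begin{equation}\label{e:adm}
n_i\ge A_0\,\delta^{-1}\log N\quad\text{for all }i .
\end{equation}
Under this condition \eqref{e:slice} is $O(N\delta)$. Hence the measure obtained from $\chi_\delta-\chi_{2\delta}$ has mass $O(N\delta)$.

\subsection{From flats to points}

\begin{lemma}\label{l:lines}
Let $\nu$ be a sum of $p$ finite non-atomic positive measures, each carried by a line, and let $N^{O(1)}$ convex sets $\Pi$ be given. There is a finite set $T\subset\operatorname{supp}\nu$ with $||T\cap\Pi|-\nu(\Pi)|\lesssim\sqrt{p\log N}$ for each $\Pi$. In this bound one need not count the summands of integer mass whose support lies inside $\Pi$ or outside $\Pi$.
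\end{lemma}

\begin{proof}
For each summand choose an independent uniform $s\in(0,1)$, and place points where its distribution function first reaches $s,s+1,s+2,\dots$. On any interval the error has mean zero and modulus at most $1$. It vanishes for the summands described last. Apply Hoeffding's inequality.
\end{proof}

For \eqref{e:high} we cannot afford a factor $\sqrt{\log N}$ close to the boundary. We avoid it by adapting Matou\v sek's chaining argument for half-spaces \cite{Mat95}. The case $d=r=2$, $p=1$ of the next lemma also follows from \cite{Smi}. We use three standard results; see \cite[\S\S4.6, 5.3, 5.4]{Mat}.
\begin{enumerate}[(a)]
\item (Chazelle--Welzl.) Any $j$ points in $\R^r$, $r\ge2$, can be paired, with at most one left over, so that each half-space separates $O(j^{1-1/r})$ pairs.
\item (Haussler.) Suppose that a set system on $j$ elements has $O(l^v)$ traces on any $l$ elements. Then for each $h>0$ there is a subfamily of $O((1+j/h)^v)$ sets such that every set of the system differs from one of them in at most $h$ elements.
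\item (The entropy method.) There is $c>0$ with the following property. If subsets $S$ of a $j$-element set and numbers $\lambda_S\ge2$ satisfy $\sum_Se^{-c\lambda_S^2}\le cj$, then some $\{-1,0,1\}$-valued function, nonzero on at least $cj$ elements, has sum at most $\lambda_S\sqrt{|S|}$ in modulus over every $S$.
\end{enumerate}

\begin{lemma}\label{l:flats}
Let $\nu$ be a non-atomic positive measure of mass at most $m$, carried by at most $p$ flats of dimension $r\ge2$ in $\R^d$, where $m,p\ge1$. Put $G=p^{1/r}m^{1-1/r}$. There is a finite set $T\subset\operatorname{supp}\nu$ such that for every intersection $\Pi$ of $2d$ half-spaces,
\[
\big||T\cap\Pi|-\nu(\Pi)\big|\lesssim\eta(m):=\sqrt{G\log(2+m^{d-1}G^{-d})}.
\]
\end{lemma}

\begin{proof}
For fixed $p$, the quantity $m^{d-1}G^{-d}=m^{d/r-1}p^{-d/r}$ is a nonnegative power of $m$ times a constant. Consequently
\begin{equation}\label{e:eta}
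\eta(tm)\le t^{1/4}\eta(m)\quad(t\le1),\qquad\eta(tm)\lesssim t^{1/2}\eta(m)\quad(t\ge1).
\end{equation}

Consider any $j\ge2$ points on the flats. Assign each point to one flat, pair the points within each flat by (a), and pair the leftover points arbitrarily. There are at most $\min(p,j)\le p^{1/r}j^{1-1/r}$ of those. By H\"older's inequality, each half-space separates at most $g=Cp^{1/r}j^{1-1/r}$ pairs. Order each pair, and put $\Gamma=2+j^{d-1}g^{-d}$.

Let $\mathcal S$ consist of the sets of pairs
\[
S(H,A,B)=\{(x,y):\ H\text{ separates }x\text{ from }y,\ x\in A,\ y\in B\},
\]
where $H$ is a half-space and $A,B$ are intersections of at most $2d$ half-spaces. For $\Pi=\bigcap H_i$ we have
\[
\one_\Pi(x)-\one_\Pi(y)=\sum_{i}\big(\one_{H_i}(x)-\one_{H_i}(y)\big)\prod_{l>i}\one_{H_l}(x)\prod_{l<i}\one_{H_l}(y),
\]
which is a signed sum of $4d$ indicators of members of $\mathcal S$.

For each $i\ge0$ there is $\mathcal S_i\subset\mathcal S$ with $|\mathcal S_i|\le C^{i+1}j\Gamma$ such that every member of $\mathcal S$ differs from one of $\mathcal S_i$ in at most $2^{-i}g$ pairs. To see this, first use (b) to replace $H$ by one of $O((1+2^{i+1}j/g)^d)$ half-spaces $H'$, changing at most $2^{-i-1}g$ points and hence at most that many pairs. Then apply (b) to the sets $\{x\in A,\ y\in B\}$ on the at most $g$ pairs separated by $H'$, with $h=2^{-i-1}g$ and $v=4d^2$.

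Link each member of $\mathcal S_i$, $i\ge1$, to a nearest member of $\mathcal S_{i-1}$, and link those of $\mathcal S_0$ to $\emptyset$. Each link at level $i$ gives two set differences of size at most $2^{1-i}g$. Since $\mathcal S_i=\mathcal S$ once $2^{-i}g<1$, the indicator of any member of $\mathcal S$ is a signed sum of indicators of such differences, at most two from each level. Assign to level $i$ the number $\lambda_i=C'\sqrt{i+\log\Gamma}$. For large $C'$ the hypothesis of (c) holds on the set of pairs. We obtain signs on a fixed proportion of the pairs whose sum over any member of $\mathcal S$ is
\[
\lesssim\sum_i\lambda_i\sqrt{2^{-i}g}\lesssim\sqrt{g\log\Gamma}\lesssim\eta(j).
\]
Give $x$ the sign of the pair $(x,y)$, and give $y$ the opposite sign. This colors a fixed proportion of the points, with imbalance $O(\eta(j))$ in every $\Pi$. Iterating on the uncolored points and using \eqref{e:eta}, we get a full coloring with imbalance $O(\eta(j))$.

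We finish by the usual halving argument. By the Vapnik--Chervonenkis theorem, for large $k$ there is a set $T_k\subset\operatorname{supp}\nu$ with $|T_k|\le2^km$ and $|2^{-k}|T_k\cap\Pi|-\nu(\Pi)|\le1$ for all $\Pi$. Let $T_{i-1}$ be the smaller color class of $T_i$. Then $|T_i|\le2^im$, and $2^{-(i-1)}|T_{i-1}\cap\Pi|$ differs from $2^{-i}|T_i\cap\Pi|$ by $O(2^{-i}\eta(2^im))=O(2^{-i/2}\eta(m))$. Take $T=T_0$.
\end{proof}

\subsection{Proofs of Theorems \ref{t:main} and \ref{t:inner}}
By Propositions \ref{p:interior} and \ref{p:boundary}, only the upper bounds remain.

\begin{proof}[Proof of Theorem \ref{t:inner}]
The convolution construction above gives an $M$-weight $w$ with $w=1$ on $Q$ and $M\approx\log N$. Apply Proposition \ref{p:slice} with $k=d-1$ and the balanced scales, and then Lemma \ref{l:lines}. By \eqref{e:scales} and \eqref{e:prod} the total error is
\begin{equation}\label{e:bulk}
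\lesssim\big(N/E+\sqrt{p_{d-1}}\big)\sqrt{\log N}\approx N^{\beta_d}\sqrt{\log N}.
\end{equation}
Discard the points outside $Q$, which does not affect boxes in $\Rt^\circ$, and correct the cardinality.
\end{proof}

\begin{proof}[Proof of \eqref{e:low}]
Let $\delta_*=A_0E^{-1/d}\log N$. The balanced scales satisfy \eqref{e:adm} for $\delta=\delta_*$, so $N\chi_{\delta_*}dx$ is approximated by a subset of $Q$ with the error \eqref{e:bulk}. It remains to treat $N(\one_Q-\chi_{\delta_*})\,dx$.

If $d\le4$, apply Lemma \ref{l:flats} with $p=1$ and $r=d$. The error is $\lesssim(N\delta_*)^{\frac12-\frac1{2d}}$. Up to logarithms this is $N^{3/20}$, $N^{25/99}$, $N^{77/248}$ for $d=2,3,4$. These exponents are smaller than $\frac15$, $\frac3{11}$, $\frac{29}{93}$, respectively.

If $d=5$, write $\one_Q-\chi_{\delta_*}$ as the sum of the $O(\log N)$ weights $\chi_\delta-\chi_{2\delta}$ with $\delta=2^{-i}\delta_*\ge1/N$, $i\ge1$, and a remainder of integral $O(1/N)$, which we ignore. For each $\delta$ put $b=A_0\delta^{-1}\log N\ge E^{1/5}$. Apply Proposition \ref{p:slice} with
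\[
k=2,\qquad n_1=bE^{1/400},\qquad n_2=bE^{1/40}.
\]
Both $n_1^{10}$ and $n_2^8n_1$ are at least $E^{2+1/400}$. Then apply Lemma \ref{l:flats} with $r=3$ and $m\approx N\delta$. Here
\[
G^3\approx n_1n_2(N\delta)^2\approx N^2E^{11/400}\log^2N,\qquad\text{whereas}\qquad N^{6\beta_5}=N^2E^{1/32}.
\]
Since $\frac{11}{400}<\frac1{32}$, both errors are smaller than $N^{\beta_5}$ by a fixed power of $N$, and we may sum over $\delta$.
\end{proof}

\begin{proof}[Proof of \eqref{e:high}]
Let $n=(N\log N)^{\frac1{d+1}}$ and $\delta_0=A_0n^{-1}\log N$, so that $N\delta_0\approx n^d$. We need total error $O(n^{(d-1)/2})$. Let $\rho$ run over $1,2,4,\dots$, and let $\rho_*$ be its value in $[n^{1/5},2n^{1/5})$. Decompose
\[
\one_Q=(\one_Q-\chi_{\delta_0})+\sum_{\rho<\rho_*}(\chi_{\rho\delta_0}-\chi_{2\rho\delta_0})+\chi_{\rho_*\delta_0}.
\]
For $\delta=\rho\delta_0$, condition \eqref{e:adm} reads $n_i\ge n/\rho$.

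For the first term, Lemma \ref{l:flats} with $p=1$, $r=d$ and $m\approx n^d$ gives error $O(n^{(d-1)/2})$.

For the last term, use Proposition \ref{p:slice} with $k=d-1$, with $n_i=n$ for $i\le d-6$, and with
\begin{equation}\label{e:five}
(n_{d-5},\dots,n_{d-1})=(n^{0.80},n^{0.83},n^{0.93},n^{1.08},n^{1.35}).
\end{equation}
The quantities $n_i^{2(d-i+1)}p_{i-1}$ are at least $n^{d+7}$ for $i\le d-6$. The remaining five equal $n^{d-6}$ times
\[
n^{9.6},\quad n^{9.1},\quad n^{9.07},\quad n^{9.04},\quad n^{9.04}.
\]
As $N\le n^{d+1}$, the error \eqref{e:slice} is
\begin{equation}\label{e:small}
\lesssim n^{\frac{d-1}2-0.02}\sqrt{\log N}.
\end{equation}
There are $O(n^{d-1.01})$ lines, so the error in Lemma \ref{l:lines} is also $o(n^{(d-1)/2})$.

For the term with index $\rho<\rho_*$, take $k=d-3$, again $n_i=n$ for $i\le d-6$, and
\[
(n_{d-5},n_{d-4},n_{d-3})=(n\rho^{-1},\,n\rho^{-0.85},\,n\rho^{-0.35}).
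\]
Since $\rho<n^{1/5}$, these numbers are no smaller than those in \eqref{e:five}. Hence \eqref{e:small} holds again, and its sum over the $O(\log N)$ values of $\rho$ is negligible. Now apply Lemma \ref{l:flats} with $r=3$, $p\approx n^{d-3}\rho^{-2.2}$ and $m\approx\rho n^d$. Then
\[
G\approx n^{d-1}\rho^{-1/15},\qquad m^{d-1}G^{-d}\approx\rho^{d-1+d/15}.
\]
The resulting errors add up to
\[
\lesssim n^{\frac{d-1}2}\sum_\rho\rho^{-1/30}\sqrt{\log(2\rho)}\lesssim n^{\frac{d-1}2}.\qedhere
\]
\end{proof}

\section{Intervals of rotations in the plane}\label{s:plane}

We now prove Theorem \ref{t:plane}. All constants in this section are absolute. Let $u_\omega$ be the rotation by the angle $\omega$, and put $\varepsilon=\frac\pi4-\theta$.

\subsection{The lower bound}
Let $n=\min\{N^{1/2},(N\tan2\theta)^{2/5}\}$. We may assume $n\ge1$. Apply Lemma \ref{l:basic} with $b_1=n$ and $b_2=C_0N/n$. Let $\Phi$ be the uniform average over $|\omega|\le\theta/4$. Let $W$ be the mean of three functions: $W_{u_\theta}$, $W_{u_{-\theta}}$, and the uniform average of $W_{u_\omega}$ over $|\omega|\le\theta$. Suppose $\Phi(\xi)>0$, so that $|\xi|\lesssim N/n$, and let $A$ be a large constant.

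If $|\xi|\ge An/\theta$, then $\xi$ is within angle $\theta/2$ of the vertical axis. So $\Phi(\xi)\lesssim n/(\theta|\xi|)$ and $W(\xi)\gtrsim1/(\theta|\xi|^3)$, which gives $\Phi/W\lesssim N^2/n$.

Now let $|\xi|<An/\theta$. If $\theta\le\frac\pi8$, then $|\xi\cdot u_\omega e_1|\le n+2\theta|\xi|\lesssim n$ for all $|\omega|\le\theta$, so $W(\xi)\gtrsim\theta^2n^{-4}$. If $\theta>\frac\pi8$, then $|\xi|\lesssim n$, and $\xi$ is orthogonal to $u_{\omega_0}e_1$ or $u_{\omega_0}e_2$ for some $|\omega_0|\le\frac\pi4$. When $|\omega_0|\le\theta$, the uniform average gives $W(\xi)\gtrsim n^{-3}$. Otherwise one of the endpoints gives $W(\xi)\gtrsim n^{-2}(1+\varepsilon n)^{-2}$.

In all cases $\Phi/W\lesssim N^2/n+n^3+n^4\cot^22\theta\lesssim N^2/n$. Hence $D(P,\Rt)\gtrsim\sqrt n\approx\Delta$.

\subsection{The upper bound}
The bound $N^{1/4}$ is contained in Lemma \ref{l:flats}. For the other bound it suffices to approximate $N\operatorname{vol}\Pi$ for the polygons $\Pi=R\cap Q$, $R\in\mathcal F$, and then to discard the points outside $Q$. Each $\Pi$ has at most eight sides.

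Suppose first that $\theta\ge\frac1{100}$, so that $\tan2\theta\approx1/\varepsilon$. The sides of $\Pi$ make angles at least $\varepsilon$ with the direction $(1,1)$. The length of the chord of $\Pi$ in this direction is therefore a continuous piecewise linear function of its position, with $O(1)$ pieces and slopes $O(1/\varepsilon)$. Take lines in this direction at spacing $1/n$, each carrying $N/n$ times arc length. The midpoint rule is exact away from the breakpoints, so the error is $O(N/(\varepsilon n^2))$. Lemma \ref{l:lines} adds $O(\sqrt{n\log N})$. Choose $n=(N/\varepsilon)^{2/5}$.

Now let $\theta<\frac1{100}$. Increasing $\theta$ if necessary, we may assume $\theta N\ge1$. We use short diagonal segments placed at the points of an admissible lattice; see \cite{Skr} for such lattices in the axis-parallel problem. Put
\[
q=\lceil(\theta N)^{1/5}\rceil,\qquad V=N/q,\qquad b=\sqrt{V/\theta}\le N,\qquad K=\lceil4\log N\rceil,\qquad\ell=AK/b,
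\]
with a large constant $A$. Let $\Gamma$ be the dilate of $\{(i+j\sqrt2,\,i-j\sqrt2):i,j\in\mathbb Z\}$ with $V$ points per unit area. Nonzero points $\gamma\in\Gamma$ satisfy $|\gamma_1\gamma_2|\gtrsim1/V$, and nonzero points $\xi$ of the dual lattice $\Gamma^*$ satisfy $|\xi_1\xi_2|\gtrsim V$. So an axis-parallel rectangle of area $a$ contains $O(1+aV)$ points of $\Gamma$ and $O(1+a/V)$ points of $\Gamma^*$.

Let $\sigma$ be the distribution of $(X,X)$, where $X$ is a sum of $K$ independent uniform variables on $[0,\ell/K]$. Then
\[
|\widehat\sigma(\xi)|\le\min\Big\{1,\Big(\frac b{A|\xi_1+\xi_2|}\Big)^K\Big\}.
\]
Put $\nu=q\sum_{\gamma\in\Gamma}\sigma(\cdot-\gamma)$. The function $x\mapsto\sigma(\Pi-x)$ is continuous with compact support, so Poisson summation gives
\begin{equation}\label{e:poisson}
|\nu(\Pi)-N\operatorname{vol}\Pi|\le N\sum_{\xi\in\Gamma^*\setminus\{0\}}|\widehat\sigma(\xi)\widehat\one_\Pi(\xi)|.
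\end{equation}
The directions $v$ of the sides of $\Pi$ are within $\theta$ of the axes. By the divergence theorem,
\begin{equation}\label{e:corner}
|\widehat\one_\Pi(\xi)|\lesssim\frac1{|\xi|}\sum_v\frac1{|\xi\cdot v|}\lesssim\frac1{|\xi_1\xi_2|}\qquad\text{if }\min_i|\xi_i|\ge2\theta|\xi|.
\end{equation}

For a small constant $c$, this condition holds for every nonzero $\xi\in\Gamma^*$ with $|\xi|\le cb$, because $\min_i|\xi_i|\gtrsim V/|\xi|\ge\theta|\xi|/c^2$. These points lie in $O(\log^2N)$ dyadic rectangles $\{|\xi_1|\approx2^i,\ |\xi_2|\approx2^j\}$. Each such rectangle contributes $O(1/V)$ to the sum in \eqref{e:poisson}.

For $|\xi|>cb$ we have
\[
|\widehat\sigma(\xi)\widehat\one_\Pi(\xi)|\lesssim|\xi|^{-2}\big(1+|\xi_1+\xi_2|/b\big)^{-2}.
\]
Indeed, if $|\xi_1+\xi_2|<|\xi|/10$ this follows from \eqref{e:corner} and the bound on $\widehat\sigma$. Otherwise, taking $A=10e/c$, we have $|\widehat\sigma(\xi)|\le e^{-K}(cb/|\xi|)^4\le b^2|\xi|^{-4}$. Summing over squares of side $b$, each containing $O(b^2/V)$ points of $\Gamma^*$, we see that these frequencies contribute $O(1/V)$. Thus \eqref{e:poisson} is $O(q\log^2N)$.

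Finally, apply Lemma \ref{l:lines} to the segments which meet $Q$. Each has integer mass $q$, so only those meeting $\partial\Pi$ count. Their initial points lie within $2\ell\lesssim1$ of a side of $\Pi$. Put $h=(V\theta)^{-1/2}\lesssim1$. Since $\theta h\le\ell$, this neighborhood of a side is covered by $O(1/h)$ axis-parallel rectangles with sides $h$ and $O(\ell)$. Each of them contains $O(1+Vh\ell)=O(K)$ points of $\Gamma$. As $1/h\le q^2$, there are $O(q^2\log N)$ relevant segments, and the rounding error is $O(q\log N)$. This completes the proof of Theorem \ref{t:plane}. \qed

\medskip
Our arguments leave a factor $\sqrt{\log N}$ between the bounds in \eqref{e:low} and in Theorem \ref{t:inner}. It comes from the union bounds in Proposition \ref{p:slice} and Lemma \ref{l:lines}. In Theorem \ref{t:plane} some logarithmic loss is unavoidable when $\theta N\le1$, because of the axis-parallel case. For $d\ge3$ we have also not determined the exponent for angles between $\theta_d$ and the full rotation group.

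\end{document}
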